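# Relativistic Bound States in the Confining SU(N)-Yang-Mills Fields without the Separation Approximation: The Number of Levels and the Limit of Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The published spectrum of the Dirac equation in Goncharov's Coulomb-plus-linear solutions of the SU($N$)-Yang-Mills equations rests on an angular approximation with uncontrolled error. We treat the equation without that approximation. For each value of $J_z$ we count the bound states near the threshold $E_*=\sqrt{\mu_0^2+g^2b^2}$ with a bounded remainder. The count is a finite sum of Rydberg terms, replaced at a critical coupling by an explicit logarithmic term. This gives a necessary and sufficient condition for infinitely many levels, and it corrects the selection rule and multiplicities of the known formula. We also determine the spectral type of the whole Hamiltonian: the point spectrum is dense for $\mu_0\le|E|\le E_*$, the absolutely continuous spectrum is $|E|\ge E_*$, and there is no singular continuous spectrum. The results hold for every $N$ and all parameters with $b\neq0$.

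## 1. Introduction and Preliminary Remarks

Goncharov [1, 2] proposed to describe mesons by the square integrable solutions of the Dirac equation in a family of exact Yang-Mills fields with values in the Cartan subalgebra. In these fields the colour components decouple. Each one moves in an abelian potential with a Coulomb part and a magnetic part linear in $r$. For the $j$-th component put $\mu=\mu_0$, $\nu=ga_j$, $b=gb_j$, $B=gB_j$ in the notation of [1]. Its Hamiltonian is

$$\boldsymbol\alpha\cdot(\mathbf p-\mathbf A)+\beta\mu-\frac{\nu}{r},\qquad \mathbf A=(br+B)\nabla\varphi . \tag{1.1}$$

The variables $r$ and $\vartheta$ do not separate. In Section 7 of [1] they are made to separate by imposing $\sigma_2\Phi\approx\sin\vartheta\,\Phi$ on the angular spinor. The outcome, Eq. (7.6) of [1], is

$$(\nu E+b\Lambda)^2=\left(n+\sqrt{\Lambda^2-\nu^2}\right)^2(\mu^2+b^2-E^2),\qquad \Lambda=\lambda-B, \tag{1.2}$$

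with $n=0,1,\dots$ At $J_z=m$, each integer $\lambda$ with $|\lambda|\ge|m|+\frac12$ occurs once. Later applications to mesons and baryons [3, 4] use the same formula, up to a sign convention for $E$. Classical trajectories in a strong field were studied in [5]. We know of no published comparison of (1.2) with the true spectrum of (1.1). The present paper supplies one.

Several ideas used below are borrowed.

- Dense eigenvalues below a continuum were discovered by Miller and Simon [6] for planar magnetic fields decaying like $1/r$. See [7] for Pauli and Dirac operators. Rotational symmetry reduces those problems to ordinary differential equations, whereas here it leaves a singular, non-separated equation in two variables.
- Potentials homogeneous of degree zero were treated by commutator methods in [8].
- Reduction to transverse modes along a valley of the potential is standard [9], and logarithmic counting for $r^{-2}$ tails is in [10].
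- We eliminate half of the spinor as in [11], and we use Levi-Civita's parabolic coordinates.

The new step is to combine these coordinates with a spin-dependent shift. After that, every coupling between transverse modes is integrable, and a bounded remainder becomes accessible.

We take $\hbar=c=1$, $\mu\ge0$, $b\ne0$, and arbitrary real $\nu,B$. Cylindrical coordinates are $\rho,\varphi,z$, and $x_+=\max(x,0)$. The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. Constants $C$ may depend on the parameters and on $m$.

## 2. The Dirac Equation in the Confining Field

### 2.1 Reduction to a half-plane

Choose $\boldsymbol\alpha=\begin{pmatrix}0&\boldsymbol\sigma\\ \boldsymbol\sigma&0\end{pmatrix}$ and $\beta=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}$. For $m\in\mathbb Z+\frac12$ put

$$\psi=(2\pi\rho)^{-1/2}e^{i(m-\sigma_3/2)\varphi}u(\rho,z).$$

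This identifies the sector $J_z=m$ with $L^2(\Pi;\mathbb C^4)$, where $\Pi=\{(\rho,z):\rho>0\}$. The expression (1.1) becomes

$$\mathcal D=\begin{pmatrix}-\nu/r&Q^\dagger\\ Q&-\nu/r\end{pmatrix},\qquad Q=D+i\mu,\qquad D=\sigma_1p_\rho+\sigma_2W+\sigma_3p_z, \tag{2.1}$$

with $W=(\kappa-br)/\rho$ and $\kappa=m-B$.

### 2.2 Boundary conditions

The field is singular on the axis and at the origin, so boundary conditions may be needed there. We allow a wide class of them. A self-adjoint operator $H=H_m$ in $L^2(\Pi;\mathbb C^4)$ is called *admissible* if

1. for some $R_0\ge0$, $Hu=\mathcal Du$ for all $u\in C_c^\infty(\Pi\cap\{r>R_0\})$;
2. the operator $1_{\{r<R\}}(H+i)^{-1}$ is compact for every $R$.

Appendix B proves that admissible operators with $R_0=0$, that is, for the unmodified field, exist for all parameter values. Taking $R_0>0$ also allows the field to be regularized inside a ball. The whole Hamiltonian is $\mathbf H=\bigoplus_mH_m$, with admissible $H_m$ and a common $R_0$.

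### 2.3 Results

Put $E_*=\sqrt{\mu^2+b^2}$, $\gamma=\sqrt{E_*^2-E^2}$, and

$$Z_k=\nu E_*+b(m-B)-\left(k+\tfrac12\right)|b|,\qquad k=0,1,2,\dots \tag{2.2}$$

Let $\Theta=0$ if $Z_0\neq0$, and

$$\Theta=\left[\frac12-\left(1-\frac{2\mu|\nu|}{|b|}\right)^2\right]_+^{1/2}\quad\text{if } Z_0=0. \tag{2.3}$$

**Theorem 1.** *The spectrum of an admissible $H_m$ in $(-E_*,E_*)$ is discrete. The number $N_m(E)$ of its eigenvalues in $(0,E)$, counted with multiplicity, satisfies*

$$N_m(E)=\frac2\gamma\sum_{k\ge0}(Z_k)_++\frac{\Theta}{2\pi}\ln\frac{E_*}{\gamma}+O(1),\qquad E\uparrow E_*. \tag{2.4}$$

*In particular, the eigenvalues accumulate at $E_*$ from below if and only if $Z_0>0$ or $\Theta>0$. The same statements hold at $-E_*$ with $\nu$ replaced by $-\nu$.*

**Theorem 2.** *Every admissible $H_m$ has absolutely continuous spectrum $\{|E|\ge E_*\}$ and no singular continuous spectrum. Its eigenvalues in $\{|E|>E_*\}$, if any, have finite multiplicity and no accumulation point in that set. The operator $\mathbf H$ has the same absolutely continuous spectrum and no singular continuous spectrum. In $(-E_*,E_*)$ its spectrum is pure point, and its eigenvalues are dense in $\mu\le|E|\le E_*$.*

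Conjugation by $\mathrm{diag}(I_2,-I_2)$ turns $\mathcal D(\nu)$ into $-\mathcal D(-\nu)$. So it suffices to prove Theorem 1 at the upper threshold.

## 3. The Operator at Large Distances

### 3.1 Basic estimate

Direct calculation gives

$$D^2=-\Delta+W^2+\sigma_3\partial_\rho W-\sigma_1\partial_zW. \tag{3.1}$$

With $\zeta=z/\rho$ we have

$$W^2=\left(b-\frac\kappa r\right)^2(1+\zeta^2),\quad \partial_\rho W=\frac{b\zeta^2}{r}-\frac{\kappa(1+\zeta^2)}{r^2},\quad \partial_zW=-\frac{b\zeta}{r}. \tag{3.2}$$

Hence, for large $R$ and $w\in C_c^\infty(\Pi\cap\{r>R\})$,

$$\|\mathcal Dw\|^2=\left(1+O(R^{-1})\right)\mathfrak n[w],\qquad \mathfrak n[w]=\int|\nabla w|^2+(E_*^2+b^2\zeta^2)|w|^2 . \tag{3.3}$$

Let $\mathcal G_R$ be the closure of these functions in the norm $\mathfrak n^{1/2}$. For $R>R_0$ it lies in the domain of any admissible $H$.

### 3.2 Cut-offs

**Lemma.** *Let $R$ be large, and let $u$ and $\mathcal Du$ be square integrable on $\{r>R\}$. Let $\eta$ be smooth, bounded together with its gradient, and zero for $r<R+1$. Then $\eta u\in\mathcal G_R$.*

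*Proof.* After a cut-off at infinity we may assume that $w=\eta u$ has bounded support. Put $\theta=\min\{(\rho-\delta)_+/\epsilon,1\}$. By ellipticity $\theta w\in H^1$, and its support is compact in $\Pi$. Since $1+\zeta^2=r^2/\rho^2$, estimate (3.3) gives, for large $R$,

$$2\|\theta w/\rho\|\le\|\mathcal D(\theta w)\|\le\|\mathcal Dw\|+\|\theta'w\|.$$

Let $\delta\to0$. The limit $\theta_\epsilon=\min\{\rho/\epsilon,1\}$ satisfies $\theta_\epsilon'\le\theta_\epsilon/\rho\le1/\epsilon$, so $\|\theta_\epsilon w/\rho\|\le\|\mathcal Dw\|$. Therefore $w/\rho\in L^2$. Now take $\delta=\epsilon\to0$. Then $\|\theta'w\|\to0$, so $\theta w\to w$ in the graph norm. ∎

Consequently, cut-offs that are constant on a large ball preserve $\operatorname{Dom}H$, and $H$ obeys the Leibniz rule with them.

### 3.3 Essential spectrum

Let $u_n$ be normalized, tend weakly to zero, and satisfy $(H-E)u_n\to0$. By condition 2, $u_n\to0$ on bounded sets. We may therefore cut it off to $r>R$, and (3.3) gives $|E|\ge E_*-C/R$ for every large $R$.

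Conversely, $W\to-b$ uniformly on the discs of radius $\sqrt n$ about $(\rho,z)=(n,0)$. Plane waves cut off to these discs form Weyl sequences for each $|E|\ge E_*$. So the essential spectrum of $H$ is $\{|E|\ge E_*\}$.

## 4. The Number of Bound States

### 4.1 Elimination of the lower component

Fix $E_1=E_*/2$ and let $E$ be close to $E_*$. Up to a constant, $N_m(E)$ is the index of

$$\mathcal Q[u]=\langle(H-E_1)u,(H-E)u\rangle .$$

Put $\mathcal E=E+\nu/r$. For $w=(w_+,w_-)\in\mathcal G_R$ with $R$ large, write

$$w_+=\mathcal E^{1/2}f,\qquad y=w_--\mathcal E^{-1}Qw_+ .$$

We have $Q\mathcal E^{1/2}=\mathcal E^{1/2}(Q+G)$, where

$$G=\frac{i\nu(\rho\sigma_1+z\sigma_3)}{2\mathcal Er^3}.$$

The lower component of $(H-E)w$ is $-\mathcal Ey$. Completing the square gives

$$\langle w,(H-E)w\rangle=q[f]-\int\mathcal E|y|^2,\qquad q[f]=\|(Q+G)f\|^2-\|\mathcal Ef\|^2 .$$

Since $\mathcal Q[w]=\|(H-E)w\|^2+(E-E_1)\langle w,(H-E)w\rangle$, we obtain

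$$\mathcal Q[w]=\|((H-E)w)_+\|^2+\int\mathcal E\left(E_1+\frac\nu r\right)|y|^2+(E-E_1)\,q[f]. \tag{4.1}$$

### 4.2 Parabolic coordinates

Put $\rho+iz=(s+it)^2/2$, so that $\Pi$ becomes $\{|t|<s\}$. Then

$$2r=s^2+t^2,\qquad d\rho\,dz=2r\,ds\,dt,\qquad 2r\zeta^2=4t^2\Upsilon,\qquad \Upsilon=\frac{1+t^2/s^2}{(1-t^2/s^2)^2}.$$

The Dirichlet integral is invariant under this map. Using (3.1) and (3.2), we find

$$q[f]=\iint\Big\{|\nabla_{s,t}f|^2+\langle f,Uf\rangle+O\big(s^{-3}|\nabla_{s,t}f||f|\big)\Big\}\,ds\,dt. \tag{4.2}$$

The error term is the product of $Gf$ with the derivative part of $Qf$. The matrix potential is exactly

$$U=\gamma^2(s^2+t^2)-4(\nu E+b\kappa)+4b^2\left(t+\frac{\sigma_1}{2bs}\right)^2+Y, \tag{4.3}$$

where

$$\begin{aligned}Y={}&4t^2\Big[\Upsilon\Big(b-\frac\kappa r\Big)^2-b^2\Big]+\frac{2(\kappa^2-\nu^2)}r-\frac1{s^2}+\sigma_3\Big(2b\zeta^2-\frac{2\kappa(1+\zeta^2)}r\Big)\\&+2b\sigma_1\Big(\zeta-\frac{2t}s\Big)+\frac{2\nu}{\mathcal Er^2}\big[\mu(\rho\sigma_1+z\sigma_3)+W(\rho\sigma_3-z\sigma_1)\big]+\frac{\nu^2}{2\mathcal E^2r^3}.\end{aligned}$$

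For $|t|\le s/2$, Taylor expansion gives

$$Y=s^{-2}P(t)+O\big(s^{-3}(1+t^2)^3\big), \tag{4.4}$$

$$P(t)=4(\kappa^2-\nu^2)-1+12b^2t^4-16b\kappa t^2+(8bt^2-4\kappa)\sigma_3+\frac{4\nu}E(\mu\sigma_1-b\sigma_3).$$

On the whole range $|t|<s$ we have $|\zeta-2t/s|\le\zeta^2\le4t^2\Upsilon/s^2$. Therefore

$$Y\ge4b^2t^2(\Upsilon-1)-Cs^{-2}(1+t^2\Upsilon).$$

For large $s$ the first term absorbs the unbounded part of $\Upsilon$. So, for any fixed $C_0$ and all large $s$,

$$Y-C_0s^{-2}\zeta^2\ge-Cs^{-2}(1+t^2). \tag{4.5}$$

### 4.3 Transverse channels

Let $h_k$ be the normalized real eigenfunctions of $\mathsf h=-\partial_t^2+4b^2t^2$. Its eigenvalues are $4|b|(k+\frac12)$, so $\mathsf h-4(\nu E_*+b\kappa)$ equals $-4Z_k$ on $h_k$. Call channel $k$ *open*, *critical* or *closed* according as $Z_k$ is positive, zero or negative. All but finitely many channels are closed, and at most one is critical.

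The unitary shift $T_s=\exp\big(\sigma_1\partial_t/(2bs)\big)$ turns the displaced oscillator in (4.3) into $\mathsf h$. We write

$$f=T_sF,\qquad F=\sum_k\phi_k(s)h_k(t),\qquad\phi_k(s)\in\mathbb C^2.$$

Then

$$\partial_sf=T_s\Big(\partial_sF-\frac{\sigma_1}{2bs^2}\partial_tF\Big). \tag{4.6}$$

For a critical channel we need the matrix $c_k=\int h_k^2P\,dt$ at $E=E_*$. Put $j=(k+\frac12)\operatorname{sgn}b$. The oscillator moments are

$$\int t^2h_k^2\,dt=\frac j{2b},\qquad 12b^2\int t^4h_k^2\,dt=\frac92j^2+\frac98 .$$

Hence

$$c_k=4(j-\kappa)^2-4\nu^2+\frac{j^2}2+\frac18+4(j-\kappa)\sigma_3+\frac{4\nu}{E_*}(\mu\sigma_1-b\sigma_3).$$

The condition $Z_k=0$ means $j-\kappa=\nu E_*/b$. With $x_0=2\mu\nu/b$ this gives

$$c_k=x_0^2+\frac{j^2}2+\frac18+2x_0\,\frac{b\sigma_1+\mu\sigma_3}{E_*}.$$

The eigenvalues of $c_k+\frac14$ are therefore

$$(x_0\pm1)^2+\tfrac12(k^2+k-1). \tag{4.7}$$

Both are positive for $k\ge1$. For $k=0$ at most one is negative, and it then equals $-\Theta^2$.

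For $Z_k\ge0$ we introduce the forms

$$\ell_k^\pm[\phi]=\int_L^\infty\Big\{(1\pm Ms^{-3/2})|\phi'|^2+(\gamma^2s^2-4Z_k\pm M\gamma^2)|\phi|^2+\langle\phi,v_k^\pm\phi\rangle\Big\}ds \tag{4.8}$$

with $\phi(L)=0$. Here $v_k^\pm=\pm Ms^{-3/2}$ in an open channel, and $v_k^\pm=c_ks^{-2}\pm Ms^{-5/2}$ in a critical one.

Each form splits into two scalar forms. By Appendix A and (4.7), for fixed $M$ and large fixed $L$, *the sum of the indices of the $\ell_k^+$, and likewise of the $\ell_k^-$, equals the right-hand side of (2.4).* It remains to compare $\mathcal Q$ with these forms. Below, $C$, $C_0$ and $M$ are independent of $L$ and $E$. We take first $L$ large and then $\gamma$ small.

### 4.4 Upper bound on the number of levels

Take smooth functions $\eta_1,\eta_2$ of $s/L$ with $\eta_1^2+\eta_2^2=1$, $\eta_2=0$ for $s\le L$, and $\eta_1=0$ for $s\ge2L$. The Leibniz rule gives

$$\mathcal Q[u]=\sum_{i=1}^2\Big(\mathcal Q[\eta_iu]-\int J|\eta_iu|^2\Big),\qquad J=\sum_i|\nabla\eta_i|^2\le\frac{C}{rs^2}1_{\{L<s<2L\}}. \tag{4.9}$$

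The term $i=1$ is at least $\frac12\|H\eta_1u\|^2-C\|\eta_1u\|^2$. By condition 2 it is nonnegative once $u$ satisfies finitely many linear conditions, and these do not depend on $E$.

For $w=\eta_2u$ we use the pointwise bound

$$|w|^2\le C\big(|y|^2+|\nabla f|^2+(1+\zeta^2)|f|^2\big).$$

The integral of $J|y|^2$ is absorbed by the second term of (4.1). So the term $i=2$ is at least $(E-E_1)\tilde q[f]$, where

$$\tilde q[f]=q[f]-C_0\iint\Big\{s^{-4}|\nabla_{s,t}f|^2+s^{-2}\zeta^2|f|^2+s^{-2}1_{\{s<2L\}}|f|^2\Big\}ds\,dt .$$

Extend $f$ by zero to all real $t$. Define $Y^-$ as the left side of (4.5) for $|t|\le s/2$, and as its right side for all other $t$. Replacing $Y-C_0s^{-2}\zeta^2$ by $Y^-$ can only decrease $\tilde q$. For all real $t$,

$$Y^-\ge-Cs^{-2}(1+t^2),\qquad|Y^--s^{-2}P|\le Cs^{-3}(1+t^2)^3 . \tag{4.10}$$

Split $F=F_0+F_c$, where $F_c$ contains the closed channels. We estimate at fixed $s$ in $L^2(dt)$, using repeatedly

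$$s^{-2}XX'\le s^{-5/2}X^2+s^{-3/2}X'^2. \tag{4.11}$$

(a) By (4.6), we may replace $\|\partial_sf\|^2$ by $\|\partial_sF\|^2$ and discard the derivative terms of order $s^{-3}$ and $s^{-4}$. The cost is at most
$$Cs^{-3/2}\|\partial_sF\|^2+Cs^{-5/2}\langle F,\mathsf hF\rangle .$$

(b) We have $T_sh_k=h_k+O(s^{-1})$ in every Schwartz seminorm, and $F_0$ involves finitely many $k$. So (4.10) gives
$$\langle f,Y^-f\rangle\ge s^{-2}\langle F_0,PF_0\rangle-Cs^{-3}\|F_0\|^2-Cs^{-2}\|F_0\|\|F_c\|-Cs^{-2}\langle F_c,\mathsf hF_c\rangle .$$

(c) In $\langle F_0,PF_0\rangle$ keep only the diagonal block of the critical channel, if there is one. Estimate the other terms, and the product $\|F_0\|\|F_c\|$, by (4.11). The weight $s^{-3/2}$ is always assigned to a non-critical channel.

(d) Drop $\gamma^2t^2\ge0$. Replace $E$ by $E_*$ in the terms $\nu E$ and $P$, at a cost $C\gamma^2\|F\|^2$.

On the closed channels $\mathsf h-4(\nu E_*+b\kappa)\ge\delta\mathsf h$ for some $\delta>0$. This absorbs all errors in those channels, so their total contribution is nonnegative. For a suitable $M$ we are left with

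$$\tilde q[f]\ge\sum_{Z_k\ge0}\Big(\ell_k^-[\phi_k]-C_0\int_L^{2L}s^{-2}|\phi_k|^2ds\Big). \tag{4.12}$$

The last term is a bounded potential of compact support, which Appendix A permits.

Take any subspace on which $\mathcal Q<0$, and impose the finitely many conditions above. The linear map $u\mapsto(\phi_k)$ sends the resulting subspace injectively into one where the right side of (4.12) is negative. This proves the inequality $\le$ in (2.4).

### 4.5 Lower bound on the number of levels

Let $\chi$ be smooth, equal to $1$ on $[-\frac14,\frac14]$, and supported in $[-\frac12,\frac12]$. Take

$$f=\chi(t/s)\,T_s\sum_{Z_k\ge0}\phi_kh_k,\qquad u=\big(\mathcal E^{1/2}f,\ \mathcal E^{-1}Q\mathcal E^{1/2}f\big). \tag{4.13}$$

Then $y=0$. The cut-off $\chi$ produces only errors $O(e^{-cs^2})(|\phi_k|^2+|\phi_k'|^2)$. On these finitely many channels the estimates (a)–(c) are two-sided, and $\gamma^2t^2$ contributes $O(\gamma^2)$. Hence $q[f]\le\sum\ell_k^+[\phi_k]$ for some $M=M_0$.

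Now take $M=M_0+1$, and let $\mathcal L_k$ be the Dirichlet operator of $\ell_k^+$. Choose $\phi_k$ in its negative spectral subspace, subject to $\phi_k'(L)=0$. This costs at most two dimensions per channel.

Extended by zero, $\phi_k$ belongs to $H^2$ and decays rapidly. So $u\in H^1$, and it is supported in a cone where $\zeta$ is bounded. Thus $u\in\mathcal G_R\subset\operatorname{Dom}H$. The increase of $M$ gives

$$q[f]\le\sum_k\Big\{\langle\phi_k,\mathcal L_k\phi_k\rangle-\int\big[s^{-3/2}|\phi_k'|^2+(s^{-5/2}+\gamma^2)|\phi_k|^2\big]ds\Big\}. \tag{4.14}$$

We must still control the first term of (4.1). We have $((H-E)u)_+=\mathcal E^{-1/2}(2r)^{-1}\mathcal Mf$, where

$$\mathcal M=2r\big[(Q+G)^\dagger(Q+G)-\mathcal E^2\big]=-\Delta_{s,t}+U+O(s^{-3})\nabla_{s,t}+O(s^{-4}).$$

By (4.3), (4.4) and (4.6),

$$\|\mathcal Mf\|_{L^2(dt)}\le C\sum_k\Big\{\big|-\phi_k''+(\gamma^2s^2-4Z_k)\phi_k\big|+s^{-2}(|\phi_k'|+|\phi_k|)+\gamma^2|\phi_k|\Big\}.$$

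Expressing $\phi_k''$ through $\mathcal L_k\phi_k$, we bound the first term in braces by

$$|\mathcal L_k\phi_k|+Cs^{-3/2}(|\phi_k'|+|\phi_k|)+C\gamma^2s^{1/2}|\phi_k| .$$

Since $\|((H-E)u)_+\|^2\le C\iint s^{-2}|\mathcal Mf|^2ds\,dt$, it follows that

$$\|((H-E)u)_+\|^2\le C\sum_k\Big\{L^{-2}\|\mathcal L_k\phi_k\|^2+\int\big[s^{-5}(|\phi_k'|^2+|\phi_k|^2)+\gamma^4|\phi_k|^2\big]ds\Big\}. \tag{4.15}$$

The integral here is absorbed by the one in (4.14). Moreover $\mathcal L_k\ge-C$, so on its negative spectral subspace

$$\|\mathcal L_k\phi_k\|^2\le-C\langle\phi_k,\mathcal L_k\phi_k\rangle .$$

Inserting these bounds into (4.1) gives

$$\mathcal Q[u]\le(E-E_1-CL^{-2})\sum_k\langle\phi_k,\mathcal L_k\phi_k\rangle<0$$

unless all $\phi_k$ vanish. This proves the inequality $\ge$ in (2.4), and with it Theorem 1. ∎

## 5. The Type of the Spectrum

### 5.1 Above the threshold

We use Mourre's theorem in the following form [12]. Let $T\ge0$ be self-adjoint and let $U_\tau$ be a strongly continuous unitary group. Assume:

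- the map $\tau\mapsto U_\tau^{-1}(T+1)^{-1}U_\tau$ is of class $C^2$ in norm;
- for each compact interval $I$ in an open set $\mathcal O$, the form $\frac d{d\tau}U_\tau^{-1}TU_\tau|_{\tau=0}$, restricted to the spectral subspace of $I$, is bounded below by a positive constant modulo a compact operator.

Then $T$ has no singular continuous spectrum in $\mathcal O$. Its eigenvalues in $\mathcal O$ have finite multiplicity and do not accumulate in $\mathcal O$.

Take $T=H^2$ and $\mathcal O=(E_*^2,\infty)$. Let $U_\tau$ be the unitary group induced by the flow of the vector field

$$X=\eta(r)\left(\rho\,\partial_\rho+\tfrac12z\,\partial_z\right).$$

Here $\eta=0$ for $r<R+2$ and $\eta=1$ for $r>R+3$, with $R>R_0$ as in the Lemma.

By the Lemma, each $u\in\operatorname{Dom}H$ is the sum of an element fixed by $U_\tau$ and an element of $\mathcal G_R$. The flow preserves $\mathcal G_R$. Also $|X^nW|\le C_n(1+|\zeta|)$ for $r>R$ and every $n$. So $U_\tau^{-1}HU_\tau$ is a smooth family of bounded operators from $\operatorname{Dom}H$ to $L^2$. Its resolvents are therefore smooth in norm, which verifies the first assumption. Furthermore, the form

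$$\mathfrak c[u]=\frac d{d\tau}\|HU_\tau u\|^2\Big|_{\tau=0}$$

is bounded in the graph norm of $H$.

Let $u\in\mathcal G_{R'}$ with $R'$ large. For small $\tau$ we have $U_\tau u=e^{3\tau/4}u(e^\tau\rho,e^{\tau/2}z)$, and hence

$$\mathfrak n[U_\tau u]=e^{2\tau}\|\partial_\rho u\|^2+e^\tau\big(\|\partial_zu\|^2+b^2\|\zeta u\|^2\big)+E_*^2\|u\|^2 .$$

By (3.2), the error in (3.3) remains $O(1/R')\,\mathfrak n[u]$ after differentiation in $\tau$. Thus

$$\mathfrak c[u]\ge(1-C/R')\|Hu\|^2-E_*^2\|u\|^2 . \tag{5.1}$$

Now let $u_n$ be normalized, weakly null, and in the spectral subspace of $H^2$ for $I\subset\mathcal O$. By condition 2, both $u_n$ and $Hu_n$ tend to zero on bounded sets. So $u_n$ is asymptotically in $\mathcal G_{R'}$ in the graph norm, for every $R'$. By (5.1),

$$\liminf\mathfrak c[u_n]\ge\min I-E_*^2>0 .$$

This verifies the second assumption. The conclusions for $H^2$ carry over to $H$. Together with Subsection 3.3 they give the statements of Theorem 2 about $H_m$.

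### 5.2 Below the threshold

Let $|m|\to\infty$ with $\rho_m=\kappa/b\to+\infty$. On the disc of radius $\sqrt{\rho_m}$ about $(\rho_m,0)$ we have $W=O(\rho_m^{-1/2})$ and $\nu/r=O(\rho_m^{-1})$. Free plane waves of mass $\mu$, cut off to this disc, show that

$$\operatorname{dist}(E,\operatorname{spec}H_m)=O(|m|^{-1/2})\qquad\text{for each fixed }|E|\ge\mu .$$

Each $H_m$ has only eigenvalues in $(-E_*,E_*)$. So the direct sum is pure point there, and its eigenvalues are dense in $\mu\le|E|\le E_*$. Theorem 2 is proved. ∎

By condition 2 and the Riemann–Lebesgue lemma, every state in the absolutely continuous subspace leaves each bounded region as time tends to infinity.

## 6. Comparison with the Approximate Spectrum

### 6.1 Selection rule and multiplicity

For fixed $\lambda$, formula (1.2) has $|\nu E_*+b\Lambda|/\gamma+O(1)$ levels in $(0,E)$. On the other hand,

$$Z_k=\nu E_*+b(\lambda-B),\qquad\lambda=m-\left(k+\tfrac12\right)\operatorname{sgn}b .$$

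So the effective charges in (1.2) have the correct form, but the series that actually occur at $J_z=m$ are different. They are the integers $\lambda$, including zero, with

$$(m-\lambda)\operatorname{sgn}b\ge\tfrac12,\qquad\nu E_*+b(\lambda-B)>0, \tag{6.1}$$

and each occurs twice. This replaces the rule $|\lambda|\ge|m|+\frac12$ with multiplicity one.

The difference is qualitative. Let $n,|\lambda|\to\infty$ in (1.2) at a fixed ratio. Then $\gamma$ can approach any value in $(0,|b|)$, so (1.2) predicts levels dense in the band $\mu<|E|<E_*$ within every single sector. By Theorem 1 the spectrum of a sector is discrete there, and it may even be finite. For example, when $\nu=B=0$ and $b>0$, every sector $m\le\frac12$ has only finitely many levels in $(-E_*,E_*)$.

Inverting (2.4) gives the $n$-th positive level of a sector:

$$E_*^2-E_n^2=\frac4{n^2}\Big(\sum_k(Z_k)_+\Big)^2+O(n^{-3})\qquad(Z_0>0),$$

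$$\ln\frac{E_*-E_n}{E_*}=-\frac{4\pi n}\Theta+O(1)\qquad(\Theta>0).$$

The second, exponential, law has no counterpart in (1.2).

### 6.2 Application to charmonium

Inserting the parameters of Table 1 of [1] into (2.2), with the conventions of (1.1), gives the following.

| Colour | $E_*$ (GeV) | $Z_0/\lvert b\rvert$ | Sectors with levels accumulating at $E_*$ |
|---|---|---|---|
| 1 | 9.51 | $m-2.70$ | $m\ge7/2$ |
| 2 | 5.96 | $2.38-m$ | $m\le3/2$ |
| 3 | 3.62 | $-7.66-m$ | $m\le-17/2$ |

Above the listed energy, the corresponding colour component has a continuum of escaping states.

## 7. Conclusion

1. The approximate formula (1.2) is replaced, near the thresholds, by the proved law (2.4). The remainder $O(1)$ is the best possible order for a counting function that grows without bound. The law covers all critical couplings and every admissible boundary condition.
2. The field binds up to the energy $\sqrt{\mu_0^2+g^2b_j^2}$ and has a continuum above it. Once all values of $J_z$ are included, the levels between $\mu_0$ and this threshold are dense.
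3. The results apply to each colour component with $b_j\ne0$, for every $N$. They concern the Dirac equation in the fixed classical field. They do not determine individual low-lying levels, which may depend on the boundary conditions, and they say nothing about the gluon propagator proposed in [1].

## Appendix A: Counting in One Dimension

Let $p\ge\frac12$ be continuous with $p=1+O(s^{-3/2})$. Let $v$ be real and bounded, and let $\epsilon=O(\gamma^2)$ be a constant. Consider

$$\int_L^\infty\big\{p|\phi'|^2+(\gamma^2s^2-4Z+\epsilon+v)|\phi|^2\big\}ds,\qquad\phi(L)=0 .$$

We show that, as $\gamma\to0$, its index is

- **(A1)** $Z/\gamma+O(1)$, if $Z>0$ and $v=O(s^{-3/2})$;
- **(A2)** $\frac1{2\pi}(-c-\frac14)_+^{1/2}\ln(1/\gamma)+O(1)$, if $Z=0$ and $v=cs^{-2}+O(s^{-5/2})$.

An extra Dirichlet condition changes the index by at most one, and a fixed bounded interval contributes $O(1)$. On an interval, Sturm's theorem identifies the index with a number of zeros.

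For a solution of $\phi''+(k^2-v)\phi=0$ with $k>0$, put $\tan\theta=k\phi/\phi'$. Then

$$\theta'=k-\frac vk\sin^2\theta+\frac{k'}k\sin\theta\cos\theta .$$

So the number of zeros is

$$\frac1\pi\int k+O\Big(1+\int\frac{|k'|+|v|}k\Big). \tag{A.1}$$

Change variables by $dx=ds/p$, normalized so that $x=s+O(s^{-1/2})$. The kinetic term becomes $|\partial_x\phi|^2$, and the potential is multiplied by $p$.

*Proof of (A1).* We have $\gamma^2x^{1/2}\le\gamma^{3/2}(1+\gamma^2x^2)$. So the new potential lies between the two functions

$$\gamma^2(1\pm C\gamma^{3/2})x^2-4Z\pm C\gamma^{3/2}\pm Cx^{-3/2}.$$

Cut the half-line at $X=\sqrt Z/\gamma$. For $x>X$ the last term is $O(\gamma^{3/2})$ and can be included in the constant. For $x<X$ the other terms equal $-k^2$, with $k$ monotone and $k^2\ge2Z$. There, by (A.1), dropping the last term changes the count by $O(1)$.

What remains is a half-line oscillator with $\gamma'=\gamma(1+O(\gamma^{3/2}))$ and $Z'=Z+O(\gamma^{3/2})$. Its index is the number of $n\ge0$ with $\gamma'(4n+3)<4Z'$, which is $Z/\gamma+O(1)$. ∎

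*Proof of (A2).* Beyond a fixed point the potential is $cx^{-2}+O(x^{-5/2})+\tilde v$, with $\frac12\gamma^2x^2\le\tilde v\le2\gamma^2x^2$. It is positive for $x>X=K\gamma^{-1/2}$ if the constant $K$ is large.

For $x<X$ substitute $x=e^\tau$ and $\phi=e^{\tau/2}\psi$. The potential becomes

$$c+\tfrac14+O(e^{-\tau/2})+x^2\tilde v,\qquad\text{with }\int^{\ln X}x^2\tilde v\,d\tau\le K^4 .$$

If $c<-\frac14$, apply (A.1) with the constant $k=(-c-\frac14)^{1/2}$. Otherwise drop the nonnegative terms, and note that $-\partial_\tau^2-Ce^{-\tau/2}$ has finite index on a half-line. ∎

## Appendix B: Existence of Admissible Operators

Let $S$ be the closure of $\mathcal D$ on $C_c^\infty(\Pi)$. We first show that the unit ball of its graph norm is precompact in $L^2$ on bounded sets.

**The axis.** Let $u\in C_c^\infty(\Pi;\mathbb C^2)$, and let $\psi$ be the corresponding function on $\mathbb R^3$. Since $|\operatorname{rot}\mathbf A|=|b|/\rho$, the Pauli identity gives

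$$\|Du\|^2\ge\|\partial_\rho\psi\|^2+\|\partial_z\psi\|^2-|b|\,\|\rho^{-1/2}\psi\|^2 .$$

Integration by parts in $\rho$ gives $\|\rho^{-1/2}\psi\|^2\le2\|\psi\|\|\partial_\rho\psi\|$. Therefore

$$\|\partial_\rho\psi\|+\|\partial_z\psi\|+\|\rho^{-1/2}u\|\le C(\|Du\|+\|u\|). \tag{B.1}$$

With Rellich's theorem, this proves precompactness on bounded sets away from the origin.

**The origin.** Without the bounded mass term, $\mathcal D$ is unitarily equivalent to $(D-\nu/r)\oplus(-D-\nu/r)$. So it suffices to treat $S_0=D-\nu/r$, with either sign of $\nu$. The substitution $u=r^{-1/2}e^{-i\sigma_2\vartheta/2}w(r,\vartheta)$ gives, in $L^2(dr\,d\vartheta)$,

$$S_0=\sigma_3p_r+\frac{K-\nu}r,\qquad K=\sigma_1p_\vartheta+\frac{\omega\,\sigma_2}{\sin\vartheta},\qquad\omega=\kappa-br .$$

Let $w$ be supported in $r<r_0\le1$, where $\omega$ has a constant sign. Assume $\omega\ge0$; the other case follows by interchanging the components.

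From (B.1) we get $\|Kw/r\|\le C(\|S_0w\|+\|w/r\|)$. Applied to $r^\epsilon w$, this yields

$$\|r^{\epsilon-1}Kw\|\le C_1\big(\|S_0w\|+\|r^{\epsilon-1}w\|\big), \tag{B.2}$$

with $C_1$ independent of $\epsilon\in(0,1)$.

At fixed $r$, use the orthonormal basis obtained by normalizing

$$\Phi_n^+=\begin{pmatrix}\sin^\omega\frac\vartheta2\,\cos^{\omega+1}\frac\vartheta2\;P_n^{(\omega-\frac12,\,\omega+\frac12)}(\cos\vartheta)\\0\end{pmatrix},\qquad
\Phi_n^-=\begin{pmatrix}0\\ \sin^{\omega+1}\frac\vartheta2\,\cos^\omega\frac\vartheta2\;P_n^{(\omega+\frac12,\,\omega-\frac12)}(\cos\vartheta)\end{pmatrix}.$$

The differentiation formulas for Jacobi polynomials give $K\Phi_n^\pm=\pm i(n+\omega+\frac12)\Phi_n^\mp$. For each $n$, the norm $\|\partial_r\Phi_n^\pm\|$ is bounded, because differentiation introduces only a logarithm.

Fix $n_0\ge2C_1$, and let $a(r)$ be the vector of coefficients of $w$ with $n<n_0$. On the remaining modes $|K|\ge n_0$, so (B.2) implies

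$$\|r^{\epsilon-1}w\|\le2\|r^{\epsilon-1}a\|+\|S_0w\| .$$

Projecting $S_0w$ onto the low modes gives

$$a'=\frac{\Gamma a}r+g,\qquad\|g\|\le C(\|S_0w\|+\|w\|),$$

with a constant matrix $\Gamma$. Choose $\epsilon\in(0,1)$ so that no eigenvalue of $\Gamma$ has real part $\frac12-\epsilon$. The Fourier transform in $\ln r$ then gives $\|r^{\epsilon-1}a\|\le C\|r^\epsilon g\|$. Hence

$$\|r^{\epsilon-1}w\|\le C(\|S_0w\|+\|w\|).$$

This excludes concentration at the origin and completes the proof of local precompactness.

**The extension.** We use Calkin's construction [13]. The symmetric operator $S$ has at most countably many eigenvalues, so we can choose $\lambda_0\in(-E_*,E_*)$ that is not one of them. The argument of Subsection 3.3 gives $\|(S-\lambda_0)u\|\ge c\|u\|$.

Let $\mathcal P$ be the orthogonal projection onto the range of $S-\lambda_0$, and put

$$T_0=(S-\lambda_0)^{-1}\mathcal P,\qquad T=T_0+T_0^*(1-\mathcal P).$$

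The operator $T$ is bounded and self-adjoint, and $T\mathcal P=T_0$. Its range contains $\operatorname{Dom}S$ and is therefore dense, so $T$ is injective. Thus $H=\lambda_0+T^{-1}$ is a self-adjoint extension of $S$.

By local precompactness, $1_{\{r<R\}}T_0$ is compact. Every $h$ in the range of $1-\mathcal P$ solves $\mathcal Dh=\lambda_0h$. For such $h$, the Lemma and (3.3) give

$$\|1_{\{r>R\}}h\|\le CR^{-1}\|h\| .$$

So $(1-\mathcal P)T_0$ is a norm limit of compact operators, and its adjoint is compact too. Therefore $1_{\{r<R\}}T$ is compact, and $H$ is admissible with $R_0=0$. ∎
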